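# The sample complexity of rank-one multi-reference factor analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how many randomly scaled, cyclically shifted and noisy copies of a signal of length $L$ are needed to estimate it at low signal-to-noise ratio. Let $\beta=L\cdot\mathrm{SNR}$. For $\beta$ bounded away from $1$ from below, the answer at accuracy $\varepsilon$ is $1/(L^2\,\mathrm{SNR}^4\varepsilon^2)$. There is a phase transition at $\beta=1$: for fixed $\beta>1$ and fixed small $\varepsilon$, the answer is $L^{1+1/\beta}\log\log L$. We also give a polynomial-time algorithm that needs $O(1/(L\,\mathrm{SNR}^4))$ samples, a rate previously seen only in simulations. From that sample size on, its error is minimax optimal in the first regime.

## 1. Introduction

### 1.1 The model

We work in the Fourier domain and scale the noise variance $\sigma^2$ to $1$. Let $L\ge2$, let $\chi_s(k)=e^{2\pi isk/L}$ for $s,k\in\mathbb Z_L$, and write $\theta^s=\chi_s\theta$ (pointwise product) for the shift of $\theta\in\mathbb C^L$. We observe $N$ independent copies of
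$$y=a\,\theta^s+\nu,\qquad a\sim\mathcal{CN}(0,\beta),\quad s\sim\mathrm{Unif}(\mathbb Z_L),\quad \nu\sim\mathcal{CN}(0,I_L),$$
where $a,s,\nu$ are independent and $\|\theta\|=1$. This is the model of Aizenbud, Landa and Shkolnisky [1], with $\beta=\lambda/\sigma^2=L\cdot\mathrm{SNR}$. The loss is
$$d(\theta,\theta')=\min_{s,\ |c|=1}\|\theta'-c\,\theta^s\|\le\sqrt2 .$$
Vectors at distance $0$ are *equivalent*. We extend $d$ to nonzero vectors by normalizing them. A signal is *flat* if $|\theta_k|^2=1/L$ for all $k$.

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are Euclidean. Norms with a subscript are normalized: $\|z\|_p^p=\operatorname{av}|z|^p$, where $\operatorname{av}$ is the average over all indices. We put $x_\theta=\sqrt L\,\theta$.

### 1.2 Previous results

The main theorem of [1] (Theorem 2.4) assumes that no $\theta_k$ vanishes and that $N$ is sufficiently large. It bounds the leading high-noise term in the squared error of frequency marching by
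$$\frac{C L^5}{\gamma_1^2\delta_1^8\,\beta^4N},\qquad \gamma_1=L\sum_k|\theta_k\theta_{k+1}|^2,\quad \delta_1=\min_k|\theta_k\theta_{k+1}|. \tag{1}$$
Treating $\gamma_1,\delta_1$ as constants, [1] states this as $N=O(L/\mathrm{SNR}^4)=O(L^5/\beta^4)$. For flat signals, (1) equals $CL^{13}/(\beta^4N)$. A second algorithm is proved consistent, and is observed numerically to need $N\propto 1/(L\,\mathrm{SNR}^4)=L^3/\beta^4$. To my knowledge, (1) is the best published bound for this model that is explicit in $L$.

Landa and Shkolnisky [2] prove consistency for ranks below $\sqrt L$. In fixed dimension, the exponent of the SNR is governed by the first identifying moment, with model-dependent constants (Abbe, Pereira and Singer [3]; Balanov, Bendory and Edidin [4]).

Dependence on the dimension has been studied for ordinary multi-reference alignment, where $a$ is constant. Dou, Fan and Zhou [5] obtain minimax rates for continuous shifts, for large $N$ and with two-sided bounds on all Fourier magnitudes. Romanov, Bendory and Ordentlich [6] find a transition at signal energy $2\sigma^2\log L$. These results do not cover the present model, whose bispectrum vanishes.

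### 1.3 New results

Let $\eta\in(0,1/4)$ be a small absolute constant, fixed in Sections 3 and 4. Let $\kappa(\theta)\le2$ be the $\lceil(1-\eta)L\rceil$-th largest of the numbers $L|\theta_k|^2$. For $K\ge1$ put
$$\Theta_K=\{\theta:\ \|\theta\|=1,\ \ \kappa(\theta)\ge1/K,\ \ \|x_\theta\|_4^4\le K\}.$$
This class contains the flat signals and allows a fraction of the Fourier coefficients to vanish. By the law of large numbers, a uniformly random unit vector lies in $\Theta_{2/\eta}$ with probability tending to $1$.

Let $N^*(\varepsilon)$ be the least $N$ for which some estimator satisfies $\mathbb P_\theta(d(\hat\theta,\theta)\le\varepsilon)\ge0.9$ for all $\theta\in\Theta_K$. Define
$$T=\frac{\log L}{\beta},\qquad J=\int_0^Te^{(\beta-1)t}\,dt,\qquad \frac1\tau=\max\Big(\frac1T,\ 1-\beta\Big).$$

**Theorem 1.** There is an absolute $\varepsilon_0>0$ such that for all $B,K\ge1$, $L\ge2$, $0<\beta\le B$ and $0<\varepsilon\le\varepsilon_0$,
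$$N^*(\varepsilon)\asymp \mathcal N:=\frac{L^2}{\beta^4J}\Big(\log(2+\tau)+\frac1{\tau\varepsilon^2}\Big),$$
with constants depending only on $B$ and $K$. The lower bound holds for flat signals and known $\beta$. The upper bound does not require knowing $\beta$.

For fixed $c>0$ and $L\ge3$, this reads as follows.

| Regime | Order of $N^*(\varepsilon)$ |
|---|---|
| $\beta\le1-c$ | $\dfrac{L^2}{\beta^4\varepsilon^2}=\dfrac1{L^2\,\mathrm{SNR}^4\varepsilon^2}$ |
| $\beta=1$ | $\dfrac{L^2}{\log L}\Big(\log\log L+\dfrac1{\varepsilon^2\log L}\Big)$ |
| $1+c\le\beta\le B$ | $L^{1+1/\beta}\Big(\log\log L+\dfrac1{\varepsilon^2\log L}\Big)$ |

Intuitively, a fraction of about $L^{-1/\beta}$ of the observations are strong enough to reveal their shift. For $\beta>1$ these carry more information than the fourth moments do.

**Theorem 2.** There are an absolute constant $C$ and a polynomial-time algorithm, using neither $\beta$ nor $\kappa$, with the following property. Let $\beta>0$, $u\ge1$, and let $\theta$ be any unit vector with $\kappa=\kappa(\theta)>0$. Put $\Lambda=\big(\frac{1+\beta}{\kappa\beta}\big)^4$. If $N\ge Cu^3\Lambda L^3$, then with probability at least $1-e^{-uL}$,
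$$d(\hat\theta,\theta)^2\le \frac{Cu\Lambda L^2}{N}.$$

Since $\gamma_1\le L$ and $\delta_1^2\le\kappa/L$, the bound (1) is at least $CL^7/(\kappa^4\beta^4N)$. For $\beta\le1$, Theorem 2 therefore improves (1) by a factor of order at least $L^5$ for every signal, and $L^{11}$ for flat signals. It also proves that the sample size observed in [1] is achievable in polynomial time.

The estimator of Theorem 1 takes exponential time. I do not settle whether polynomial time is possible for $N\ll L^3/\beta^4$, nor the sharp rate when $\beta\to\infty$.

## 2. Preliminaries

### 2.1 The trispectrum

Constants in this subsection and in Sections 3 and 4 are absolute. We use Wick products, Wick's pairing formula and Gaussian hypercontractivity [7]. Hypercontractivity is used in two forms:

* $\|P\|_{L^q}\le q^{2}\|P\|_{L^2}$ for a polynomial $P$ of degree at most $4$ in Gaussian variables and $q\ge2$.
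* $\mathbb Ef(X)f(X')\le\|f(X)\|_{L^{1+\rho}}^2$ for standard Gaussian vectors $X,X'$ with correlation $\rho\in[0,1]$.

Define
$$\mathcal T(z)(k,l,m)=z_k\bar z_{k+m}\bar z_lz_{l+m},\qquad W(k,l,m)=\tfrac12:\!y_k\bar y_{k+m}\bar y_ly_{l+m}\!:\,.$$
Here the Wick product is taken relative to $\mathcal{CN}(0,I)$:
$$:\!y_ay_b\bar y_c\bar y_d\!:\ =y_ay_b\bar y_c\bar y_d-\delta_{ac}y_b\bar y_d-\delta_{ad}y_b\bar y_c-\delta_{bc}y_a\bar y_d-\delta_{bd}y_a\bar y_c+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}.$$
Both $\mathcal T$ and $W$ are invariant under shifts and global phases.

**Lemma 3.** Let $\xi=\sqrt\beta\,\theta$. Then $\mathbb EW=\mathcal T(\xi)$, and $\mathbb E|\langle W,A\rangle|^2\le C(1+\beta)^4\|A\|^2$ for every array $A$. If $\hat{\mathcal T}$ is the mean of $n$ independent copies of $W$, then with probability at least $1-4e^{-t}$,
$$|\langle\hat{\mathcal T}-\mathcal T(\xi),A\rangle|\le C(1+\beta)^2\|A\|\big(\sqrt{t/n}+t^2/n\big).$$

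*Proof.* By invariance, take $y=a\theta+\nu$. The Wick product expands into $16$ terms. In each, some $j$ of the four factors come from $a\theta$ and the others form a Wick product in $\nu$. Only the term with $j=4$ has nonzero mean, and $\mathbb E|a|^4=2\beta^2$.

Contracting $A$ against unit vectors does not increase its Euclidean norm. So each term, paired with $A$, has second moment at most $C\|A\|^2\,\mathbb E|a|^{2j}$.

For the tail bound, apply hypercontractivity and the following inequality to the real and imaginary parts [8, Theorem 3.1]. If $Y_i$ are i.i.d., real and centered, with $\|Y_i\|_{L^q}\le Mq^2$ for all $q\ge2$, then
$$\mathbb P\Big(\Big|\frac1n\sum_{i\le n} Y_i\Big|>CM\big(\sqrt{t/n}+t^2/n\big)\Big)\le2e^{-t}. \tag{2}$$
∎

Parseval's identity gives, for all $u,v\in\mathbb C^L$,
$$\sum_s|\langle u,v^s\rangle|^2=\operatorname{av}|x_u|^2|x_v|^2\le\|x_u\|_4^2\|x_v\|_4^2. \tag{3}$$

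### 2.2 The parameters $J$ and $\tau$

Here and in Sections 5 and 6, $\beta\le B$, and constants may depend on $B$ and $K$. Put $J_j=\int_0^Tt^je^{(\beta-1)t}dt$. Then
$$\tau\ge c,\qquad \tau/e\le J\le\tau e^{B\tau},\qquad c\tau J\le J_1\le\tau J,\qquad J_2\le2\tau J_1,\qquad J,J_1\le L. \tag{4}$$
For $\beta\ge1$, use that $\tau=T$ and that $e^{(\beta-1)t}$ is nondecreasing. For $\beta<1$, use that $J\le\tau$, that $e^{(\beta-1)t}\ge1/e$ on $[0,\tau]$, and that $J_{j+1}/J_j\le\min(T,\frac{j+1}{1-\beta})$. The last bound in (4) holds because $e^{\beta t}\le L$ on $[0,T]$.

Integrating over $[T-\min(1,T/2),\,T]$ gives
$$L^{1-1/\beta}\le CJ,\qquad (T+1)L^{1-1/\beta}\le CJ_1. \tag{5}$$
Finally, $\tau\ge2$ implies $\beta\ge1/2$ and $L\ge e^{\tau/2}$.

## 3. Dimension-free inversion of the trispectrum

Write $z=\sum_j\tilde z_j\chi_j$ and put $D(z)=\sum_j|\tilde z_j|^2\,\overline{\tilde z_j\chi_j}$. For an array $S$ and a vector $v$, define
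$$\mathcal C_vS(k)=\operatorname{av}_{l,m}S(k,l,m)\,\bar v_{k+m}\bar v_lv_{l+m}.$$
Expanding in characters gives $\mathcal C_v\mathcal T(\xi)=\xi\,D(\xi v)$. The next lemma is a variant of tensor power iteration that needs only one contraction of the tensor.

**Lemma 4.** Let $\xi,v,F\in\mathbb C^L$ satisfy
$$\|\xi v-1\|_2\le\tfrac1{25},\qquad \delta:=\|v\|_\infty\|F-\mathcal C_v\mathcal T(\xi)\|_2\le\tfrac1{250}.$$
Starting from $w_0=0$, define vectors
$$\xi_t=\frac F{1+D(w_t)},\qquad w_{t+1}=\frac{\xi_tv}{\operatorname{av}(\xi_tv)}-1. \tag{6}$$
Then $d(\xi_t,\xi)\le2\cdot4^{-t}+4\delta$ for all $t\ge0$.

*Proof.* Put $\mu=\operatorname{av}(\xi v)$, $\xi^\circ=\xi/\mu$ and $w=\xi^\circ v-1$. Then $\operatorname{av}w=0$, $\|w\|_2\le1/24$, and
$$\mathcal C_v\mathcal T(\xi)=|\mu|^4\xi^\circ(1+D(w)).$$
Rescaling $F$ only rescales the $\xi_t$. We may therefore assume that $F=\xi^\circ(1+D(w))+R$ with $\|v\|_\infty\|R\|_2\le1.18\,\delta$.

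If $\|w'\|_2\le1/10$, then $\|D(w')\|_\infty\le10^{-3}$ and
$$\|D(w)-D(w')\|_\infty\le3\sum_j(|\tilde w_j|^2+|\tilde w_j'|^2)\,|\tilde w_j-\tilde w'_j|\le0.06\|w-w'\|_2 .$$

Suppose that $e_t:=\|w_t-w\|_2\le1/20$, as holds for $t=0$. We have
$$\xi_t-\xi^\circ=\frac{\xi^\circ(D(w)-D(w_t))+R}{1+D(w_t)}.$$
Put $h=(\xi_t-\xi^\circ)v$. Since $1\le\|\xi^\circ v\|_2\le1.05$, and hence $\|v\|_\infty\|\xi^\circ\|_2\ge1$,
$$\max\Big(\|h\|_2,\ \frac{\|\xi_t-\xi^\circ\|_2}{\|\xi^\circ\|_2}\Big)\le0.07e_t+1.2\,\delta. \tag{7}$$
Also $w_{t+1}-w=\big(h-(1+w)\operatorname{av}h\big)/(1+\operatorname{av}h)$. Therefore
$$e_{t+1}\le3\|h\|_2\le e_t/4+4\delta\le1/20 .$$
By induction, $e_t\le4^{-t}+6\delta$. The relative error in (7) is then at most $4^{-t}+2\delta$, and normalizing at most doubles it. ∎

In this section and the next, constants in $O(\cdot)$ do not depend on $\eta$. We fix $\eta$ small enough for the finitely many requirements that appear.

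**Proposition 5.** For all unit vectors $\theta,\theta'$,
$$\kappa(\theta)^2\,d(\theta,\theta')\le C\,\|\mathcal T(x_\theta)-\mathcal T(x_{\theta'})\|_2 .$$
If $\theta,\theta'\in\Theta_K$, then also $\|\mathcal T(x_\theta)-\mathcal T(x_{\theta'})\|_2\le4\sqrt K\,d(\theta,\theta')$.

*Proof.* Write $x=x_\theta$ and $x'=x_{\theta'}$. Assume $\kappa=\kappa(\theta)>0$ and put $\delta=\kappa^{-2}\|\mathcal T(x)-\mathcal T(x')\|_2$. Since $d\le\sqrt2$, we may assume $\delta\le\sqrt\eta$.

Let $A=\{k:|x_k|^2\ge\kappa\}$, $v=1_A/x$ and $z=x'v$. Since $\mathcal T$ is multiplicative,
$$\|\mathcal T(z)-1\|_2\le\delta+\|\mathcal T(1_A)-1\|_2\le3\sqrt\eta.$$

We now argue as in the Fourier analysis of linearity testing [9]. Let $S=\|z\|_2^2$ and $q=\max_j|\tilde z_j|^2$. Then $\operatorname{av}\mathcal T(z)=\sum_j|\tilde z_j|^4\le qS$. The same identity, applied to $|z|^2$, gives $\|\mathcal T(z)\|_2^2\ge S^4$. Hence
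$$9\eta\ge S^4-2qS+1=(S^2-1)^2+2S(S-q).$$

Replace $x'$ by an equivalent vector so that $\tilde z_0=\sqrt q$. Then $\|x'v-1\|_2^2=(1-\sqrt q)^2+S-q=O(\eta)$. Also $\|xv-1\|_2^2\le\eta$.

Run (6) with $F=\mathcal C_v\mathcal T(x)$. Lemma 4 applies to $x$ with error $0$, and to $x'$ with error at most $\|v\|_\infty^4\|\mathcal T(x)-\mathcal T(x')\|_2\le\delta$. Letting $t\to\infty$ gives $d(\theta,\theta')\le4\delta$.

For the second claim, align $x'$ with $x$ and replace the four factors one at a time. For uniform $(k,l,m)$, any three of $k,k+m,l,l+m$ are independent and uniform. Condition on the index of the differenced factor and on one other index, and apply Cauchy–Schwarz to the remaining two factors. Each of the four terms then has squared norm at most $K\|x-x'\|_2^2$. ∎

## 4. Proof of Theorem 2

Put $\xi=\sqrt\beta\,\theta$, $p_k=|\xi_k|^2$ and $p_*=\beta\kappa/L$. Let $\operatorname{ph}z=z/|z|$ entrywise, with $\operatorname{ph}0=1$, and let $\zeta=\operatorname{ph}\xi$. Note that $|\operatorname{ph}z-c|\le2|z-c|$ whenever $|c|=1$.

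Split the data into two parts of size $n=\lfloor N/2\rfloor$. From the first part compute $\hat{\mathcal T}$, and the empirical means $\hat p_k$ of $|y_k|^2-1$. From the second compute an independent copy $\hat{\mathcal T}'$.

Since $\Lambda\ge1/16$, we have $n\ge(uL)^3$. Apply (2) and Lemma 3 with $t$ a large multiple of $uL$. Take union bounds over $k$, over $m$, and over $1/4$-nets of the unit sphere of $\mathbb C^L$, which have at most $9^{2L}$ points. For any vector $v$ computed from the first part, with probability at least $1-e^{-uL}$,
$$\max_k|\hat p_k-p_k|\le C(1+\beta)\sqrt{uL/n}\le\sqrt\eta\,p_*, \tag{8}$$
$$\max_m\|(\hat{\mathcal T}-\mathcal T(\xi))(\cdot,\cdot,m)\|_{\rm op}\le C(1+\beta)^2\sqrt{uL/n}\le\sqrt\eta\,Lp_*^2, \tag{9}$$
$$\|\mathcal C_v(\hat{\mathcal T}'-\mathcal T(\xi))\|_2\le C(1+\beta)^2L^{-3/2}\|v\|_\infty^3\sqrt{uL/n}. \tag{10}$$
The second inequalities in (8) and (9) use the hypothesis on $N$. For (10), note that when $\|f\|_2=1$, the functional $S\mapsto\operatorname{av}(\bar f\,\mathcal C_vS)$ has Euclidean norm at most $L^{-3/2}\|v\|_\infty^3$. Assume (8)–(10) from now on.

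**Step 1: whitening.** Let $A$ index the $\lceil(1-\eta)L\rceil$ largest values of $\hat p$, and put $g=1_A/\sqrt{\hat p}$. By (8), on $A$ we have $\hat p_k\ge p_*/2$ and $|p_k/\hat p_k-1|\le2\sqrt\eta$. Hence $\|\xi g\|_\infty\le2$ and $\|\xi g-\zeta\|_2=O(\sqrt\eta)$.

**Step 2: slices.** As in [1], we take leading eigenvectors of the slices of the trispectrum. Form the Hermitian matrices
$$M_m(k,l)=L^{-1}g_kg_{k+m}g_lg_{l+m}\hat{\mathcal T}(k,l,m).$$
By (9) and Step 1, $M_m$ is within $O(\sqrt\eta)$ in operator norm of the orthogonal projection onto $(\zeta_k\bar\zeta_{k+m})_k$. Let $U_m$ be the entrywise phase of a leading eigenvector. The projection has spectral gap $1$, so there are unknown $\phi_m\in\mathbb R$ with
$$\|U_m-e^{i\phi_m}\zeta\,\bar\zeta_{\cdot+m}\|_2=O(\sqrt\eta)\quad\text{for every }m. \tag{11}$$

**Step 3: synchronizing the slices.** We remove the $\phi_m$ by averaging an approximate cocycle, an idea used by Kazhdan [10]. A related $\ell^\infty$ stability property of the bispectrum appears in [5]. Compute
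$$\Omega(m,m')=\arg\operatorname{av}_kU_m(k)U_{m'}(k+m)\overline{U_{m+m'}(k)}.$$
By (11),
$$\Omega(m,m')\equiv\phi_m+\phi_{m'}-\phi_{m+m'}+E(m,m')\pmod{2\pi},\qquad \|E\|_\infty=O(\sqrt\eta).$$
Let $[\cdot]$ denote the representative in $(-\pi,\pi]$, and compute
$$\Omega'(m)=\Omega(m,1)-\operatorname{av}_j\big[\Omega(m,1)+\Omega(m+1,j)-\Omega(m,j+1)-\Omega(1,j)\big].$$

The $\phi$'s cancel inside the bracket. Since $4\|E\|_\infty<\pi$, the bracket equals the real number
$$E(m,1)+E(m+1,j)-E(m,j+1)-E(1,j).$$
So with $\tilde\phi_m=\phi_m+\operatorname{av}_jE(m,j)$ we have, exactly,
$$\Omega'(m)\equiv\tilde\phi_m+\tilde\phi_1-\tilde\phi_{m+1}\pmod{2\pi}.$$

Frequency marching on these equations accumulates no error. Set $\phi'_1=\operatorname{av}\Omega'$ and $\phi'_{m+1}=\phi'_m+\phi'_1-\Omega'(m)$ for $1\le m<L$. Then $L\phi'_1\equiv L\tilde\phi_1$. By induction, there is an integer $s$ with $\phi'_m\equiv\tilde\phi_m+2\pi sm/L$ for all $m$.

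The matrix $V(k,k+m)=L^{-1}e^{-i\phi'_m}U_m(k)$ is therefore within $O(\sqrt\eta)$ in Frobenius norm of the projection onto $\chi_s\zeta$. Let $\hat\zeta$ be the entrywise phase of its leading left singular vector, and put $v=g\,\overline{\hat\zeta}$. After replacing $\xi$ by an equivalent vector,
$$\|\xi v-1\|_2=O(\sqrt\eta)\le\tfrac1{25},\qquad\|v\|_\infty^2\le2/p_* .$$

**Step 4: refinement.** Run (6) with $F=\mathcal C_v\hat{\mathcal T}'$ for $t=\lceil\log N\rceil$ steps, and output $\xi_t/\|\xi_t\|$. By (10), the error $\delta$ in Lemma 4 satisfies
$$\delta\le C\sqrt{u\Lambda L^2/n}\le1/250 .$$
Lemma 4 gives the stated bound.

The algorithm uses $O(NL^3)$ arithmetic operations and $L+1$ leading eigenvector or singular vector computations for $L\times L$ matrices. These computations are needed only to accuracy $\sqrt\eta$. ∎

## 5. The upper bound in Theorem 1

We construct robust tests between pairs of signals and combine them in the manner of Le Cam and Birgé [11]. Until Section 5.3, $\beta$ is known. Put $b=\beta/(1+\beta)$.

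### 5.1 Tests

The first lemma is a covariance inequality in the spirit of Arcones [12]. Its bound does not involve the correlation between $Z$ and $Z'$.

**Lemma 6.** Let $X,Z,X',Z'$ be jointly circular complex Gaussian, and let $\rho$ be the modulus of the correlation of $X$ and $X'$. Let $G=h(|X|^2)X\bar Z$ and $G'=h'(|X'|^2)X'\bar Z'$, where $h,h'$ are bounded functions with
$$\mathbb Eh(|X|^2)|X|^2=\mathbb Eh'(|X'|^2)|X'|^2=0.$$
Then $|\mathbb EG\bar G'|\le\rho^2\|G\|_{L^2}\|G'\|_{L^2}$.

*Proof.* Take Wick products relative to the joint law. Write $Z=cX+Z^\perp$ with $Z^\perp$ independent of $X$.

The centered radial function $h(|X|^2)|X|^2$ expands in the products $:\!X^j\bar X^j\!:$ with $j\ge1$. The function $h(|X|^2)X$ is orthogonal to $X$, so it expands in the products $:\!X^j\bar X^{j-1}\!:$ with $j\ge2$. Hence
$$G=\sum_{j\ge1}G_j,\qquad G_j=\ :\!X^j\bar P_j\!:\,,$$
where $P_j$ is a homogeneous holomorphic polynomial of degree $j$ in $(X,Z^\perp)$, and $P_1$ is a multiple of $X$. The same holds for $G'$.

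Different degrees are orthogonal. Wick's formula gives $\mathbb EG_j\bar G'_j=j!\,(\mathbb EX\bar X')^j\,\mathbb E\bar P_jP'_j$, and likewise for the two norms. So the correlation of $G_j$ and $G'_j$ has modulus at most $\rho^j$ for $j\ge2$, and at most $\rho^2$ for $j=1$. Sum over $j$ using Cauchy–Schwarz. ∎

**Proposition 7.** There are constants $c_\star\in(0,1/10]$ and $C$ with the following property. Let $\theta,\theta'\in\Theta_K$ with $\Delta=d(\theta,\theta')>0$, and put $\alpha=\frac12\min(\Delta,\tau^{-1/2})$. There is a real function $f(y)$ such that, for all $v,v'\in\Theta_K$ with $d(v,\theta)\le c_\star\alpha$ and $d(v',\theta')\le c_\star\alpha$,
$$\mathbb E_vf\ge1,\qquad\mathbb E_{v'}f\le-1,\qquad\operatorname{Var}_vf,\ \operatorname{Var}_{v'}f\le V:=\frac{CL}{\beta^4J\tau\alpha^2}.$$

*Proof.* Let $\tau_0\ge2$ be a large constant, chosen in Case 2.

**Case 1: $\tau\le\tau_0$.** Put $A=\mathcal T(x_\theta)-\mathcal T(x_{\theta'})$ and
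$$f=\frac4{\|A\|_2^2}\operatorname{Re}\operatorname{av}\Big[\Big(\frac{L^2}{\beta^2}W-\frac{\mathcal T(x_\theta)+\mathcal T(x_{\theta'})}2\Big)\bar A\Big].$$
By Proposition 5, $\|A\|_2\ge c\Delta$, and $\|\mathcal T(x_v)-\mathcal T(x_\theta)\|_2\le\|A\|_2/4$ if $c_\star$ is small. So $\mathbb E_vf\ge1$, and symmetrically $\mathbb E_{v'}f\le-1$. Lemma 3 bounds the variances by $CL/(\beta^4\Delta^2)$. This suffices, because $J\tau\le C$ by (4).

**Case 2: $\tau>\tau_0$.** Here $1/2\le\beta\le B$. Choose representatives with
$$\|\theta-\theta'\|=\Delta,\qquad \|v-\theta\|\le\alpha/10,\qquad \|v'-\theta'\|\le\alpha/10.$$
Then $\langle\theta,\theta'\rangle=\cos\varphi$ with $2\alpha\le\varphi\le\pi/2$. Put $\alpha'=\varphi-\alpha\in[\alpha,\pi/2-\alpha]$. Take orthonormal $\mathbf m,\mathbf e$ with
$$\theta=\cos\alpha\ \mathbf m+\sin\alpha\ \mathbf e,\qquad\theta'=\cos\alpha'\ \mathbf m-\sin\alpha'\ \mathbf e .$$
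Since $\mathbf m=(\sin\alpha'\,\theta+\sin\alpha\,\theta')/\sin\varphi$, we have $\|x_{\mathbf m}\|_4\le2K^{1/4}$.

*The statistic.* Let $w(u)=e^{bu}1\{e^{bu}\le L\}$. For $z\in[0,1]$ put $r=r(z)=\frac{1+\beta}{1+\beta z}$. If $X\sim\mathcal{CN}(0,1+\beta z)$, then $t=|X|^2/(1+\beta)$ is exponential with rate $r$. Thus
$$\Gamma(z):=\frac{\mathbb E\,w(|X|^2)|X|^2}{\mathbb E|X|^2}=r^2\int_0^Tt\,e^{(\beta-1)t}e^{-(r-1)t}dt .$$
We have $(1-z)/3\le r-1\le B(1-z)$. This gives three estimates.

* (a) $0\le\Gamma\le CJ_1$ on $[0,1]$.
* (b) $\Gamma+|\Gamma'|\le CJ$ on $[0,1-\frac1{16K}]$, because $(t+t^2)e^{-(r-1)t}$ is bounded there.
* (c) If $z\ge1-1/\tau$, then $\Gamma(z)\ge J_1e^{-(r-1)J_2/J_1}\ge c\tau J$, by Jensen's inequality and (4).

With $X_s=\langle y,\mathbf m^s\rangle$ and $Z_s=\langle y,\mathbf e^s\rangle$, define
$$f_0=\operatorname{Re}\sum_s\big(w(|X_s|^2)-\Gamma(0)\big)X_s\bar Z_s .$$
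This is shift invariant, so under a signal $u$ we may take $y=au+\nu$. Write $\mu_s=\langle u,\mathbf m^s\rangle$, $\mu_s'=\langle u,\mathbf e^s\rangle$ and $z_s=|\mu_s|^2$. Then
$$\mathbb E|X_s|^2=1+\beta z_s,\qquad \mathbb EX_s\bar Z_s=\beta\mu_s\bar\mu'_s.$$
By (3), $\sum_sz_s\le C$ for all $u$ in the convex hull of $\Theta_K$.

*The means.* We have $\mathbb E_uf_0=\beta(M_0(u)+M_1(u))$, where
$$M_0=\operatorname{Re}(\mu_0\bar\mu_0')\,\Gamma(z_0),$$
$$M_1=-\operatorname{Re}(\mu_0\bar\mu_0')\,\Gamma(0)+\sum_{s\ne0}\operatorname{Re}(\mu_s\bar\mu_s')\big(\Gamma(z_s)-\Gamma(0)\big).$$
The function $\operatorname{Re}(\mu_0\bar\mu_0')$ of $u$ is $1$-Lipschitz on the unit ball. It is at least $0.8\alpha$ at $\theta$ and at most $-0.8\alpha$ at $\theta'$. At $u=v$ we also have $1-z_0\le\|v-\mathbf m\|^2\le1/\tau$. So (c) gives
$$M_0(v)\ge c\alpha\tau J,\qquad M_0(v')\le0 .$$

To control $M_1$, we first show that the correlations with $s\ne0$ stay away from $1$. Let $A=\{k:|x_\theta(k)|^2\ge1/K\}$. The function $|x_\theta|^2-1_A/K$ is nonnegative with mean at most $1-(1-\eta)/K$. The nonconstant Fourier coefficients of $1_A$ have modulus at most $\eta$. Hence
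$$|\langle\theta,\theta^s\rangle|\le1-\tfrac1{2K}\qquad(s\ne0).$$
Modulo global phase, $\theta$ and $\theta^s$ are thus at distance at least $K^{-1/2}$. Since $\theta'$ is at least as close to $\theta$ as to $\theta^s$, it is at distance at least $K^{-1/2}/2$ from $\theta^s$. So $|\langle\theta',\theta^s\rangle|\le1-\frac1{8K}$.

For large $\tau_0$ it follows that $|\mu_s|\le1-\frac1{16K}$ for $s\ne0$ at $u=v$ and at $u=v'$, and hence on the segment between them. By (b), the $s$-th summand of $M_1$ has gradient at most $CJz_s$ on that segment. Therefore
$$|M_1(v)-M_1(v')|\le CJ\|v-v'\|\le CJ\Delta\le C\alpha\sqrt\tau\,J .$$
For large $\tau_0$ we conclude that
$$\mathbb E_vf_0-\mathbb E_{v'}f_0\ge c\alpha\tau J. \tag{12}$$

*The variance.* Fix any $u\in\Theta_K$. Write $f_0=\operatorname{Re}(\sum_sG_s+R)$, where
$$G_s=\big(w(|X_s|^2)-\Gamma(z_s)\big)X_s\bar Z_s,\qquad R=\sum_s\big(\Gamma(z_s)-\Gamma(0)\big)X_s\bar Z_s .$$
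By (a) and (b), $|\Gamma(z)-\Gamma(0)|\le CJ_1z$ on $[0,1]$. So $\mathbb E|R|^2\le CJ_1^2\le CLJ_1$.

The correlation of $X_s$ and $X_{s'}$ has modulus
$$\rho_{ss'}\le|\langle\mathbf m^s,\mathbf m^{s'}\rangle|+\beta|\mu_s\mu_{s'}|.$$
By (3), $\sum_{s'}\rho_{ss'}^2\le C$ for every $s$. Lemma 6 then gives $\mathbb E|\sum_sG_s|^2\le C\sum_s\mathbb E|G_s|^2$.

Fix $s$ and write $z=z_s$. Since $|\mu_s'|^2\le1-z$, Gaussian regression gives
$$\mathbb E[|Z_s|^2\mid X_s]\le C\big(1+z(1-z)|X_s|^2\big).$$
Also $\Gamma(z)^2\le\mathbb Ew(|X_s|^2)^2|X_s|^2$ by Cauchy–Schwarz. Using $2\beta-r=\beta-1+\beta rz$, we obtain
$$\mathbb E|G_s|^2\le C\int_0^Tt\,e^{(\beta-1)t}\big(1+z(1-z)t\big)e^{\beta rzt}dt .$$
Here $rz\le1$. For $t\le T$ we have both
$$e^{\beta rzt}\le L^{rz}\le1+CLz\quad\text{and}\quad e^{\beta rzt}=e^{\beta t-(r-1)t}\le Le^{-(1-z)t/3}.$$
Apply the first bound to the term $1$ and the second to the term $z(1-z)t$. This gives $\mathbb E|G_s|^2\le CJ_1(1+Lz_s)$. Summing over $s$,
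$$\operatorname{Var}_uf_0\le CLJ_1\le CL\tau J .$$
Since (12) holds for all admissible $v,v'$, a suitable affine function $f$ of $f_0$ has the required properties. ∎

### 5.2 The estimator

We may take $V\ge1$, since $J\le L$ and $\tau\alpha^2\le1$. Split the sample into blocks of size $\lceil4V\rceil$, and take the majority sign of the block means of $f$. By the inequalities of Chebyshev and Hoeffding, this test between $\theta$ and $\theta'$ errs with probability at most $2e^{-N/(40V)}$ under each admissible $v$ or $v'$.

Put $\varrho=\frac12\min(\varepsilon,\tau^{-1/2})$. Take a maximal $(c_\star\varrho/2)$-separated subset of $(\Theta_K,d)$. Run one test for each unordered pair of its points at distance at least $\varrho$. Output a point that loses no test, or an arbitrary point if there is none.

Let $\theta_\circ$ be a net point nearest to the true signal. If $\theta_\circ$ loses no test, the output is within $\varrho$ of $\theta_\circ$, and so within $\varepsilon$ of the truth. Every test has $\alpha\ge\varrho/2$, so Proposition 7 applies to all tests involving $\theta_\circ$.

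Suppose $N\ge C_*\mathcal N$. For a competitor at distance $\Delta\ge\varrho$,
$$\frac NV\ge cC_*L\min(1,\tau\Delta^2)\Big(\log(2+\tau)+\frac1{\tau\varepsilon^2}\Big)\ge c'C_*L\log\frac{2\Delta}\varrho .$$
Indeed, if $\tau\Delta^2\le1$, the middle expression is at least a constant times $C_*L\Delta^2/\varrho^2$. Otherwise, use $\Delta\le\sqrt2$ and $\varrho^{-2}\le4\tau(1+\frac1{\tau\varepsilon^2})$.

Choosing representatives closest to $\theta_\circ$ and comparing volumes shows that at most $(C2^j)^{2L}$ net points have $2^j\varrho\le\Delta<2^{j+1}\varrho$. For large $C_*$, the failure probability is therefore at most
$$\sum_{j\ge0}2(C2^j)^{2L}e^{-cC_*L(j+1)}\le e^{-c'C_*L}. \tag{13}$$

### 5.3 Unknown $\beta$

Use $N$ further samples, and let $\hat\beta$ be the empirical mean of $\|y\|^2-L$. This variable has mean $\beta$ and variance $L-1+(1+\beta)^2$. So with probability at least $0.95$,
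$$|\hat\beta-\beta|\le C\sqrt{L/N}\le CC_*^{-1/2}\beta^2/\log(2L).$$
The second inequality uses $J\le CL/\log^2(2L)$. This holds because $J\le2$ for $\beta\le1/2$, and $J\le2L^{1-1/B}\log L$ otherwise.

On this event, and for large $C_*$, the quantities $|\hat\beta/\beta-1|$, $T|\hat\beta-\beta|$ and $|T(\hat\beta)-T|$ are all small. Hence $J$, $\tau$ and $\mathcal N$ change by bounded factors when $\hat\beta$ replaces $\beta$.

Run the estimator of Section 5.2 with parameter $\hat\beta\le2B$. Its failure probability obeys (13) under the law $P_{\theta,\hat\beta}$. Convexity of the $\chi^2$-divergence and a one-dimensional Gaussian integral give
$$1+\chi^2(P_{\theta,\beta}\,\|\,P_{\theta,\hat\beta})\le\big(1-(\hat\beta-\beta)^2\big)^{-1}.$$
By Cauchy–Schwarz, the failure probability under the true law is at most $e^{CL-cC_*L}$. This is below $0.05$ for large $C_*$, which proves the upper bound. ∎

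## 6. The lower bound in Theorem 1

All signals in this section are flat, so the shifts $\theta^s$ form an orthonormal basis. Let $\mathbb E_0$ denote expectation under pure noise. Put $X_s=\langle y,\theta^s\rangle$ and $u_s=|X_s|^2$. The density of $y$ relative to pure noise is
$$p_\theta=\frac1L\sum_sq(u_s),\qquad q(u)=\frac{e^{bu}}{1+\beta}.$$
Suppose that an estimator has error at most $\varepsilon$ with probability at least $0.9$ for every flat signal. We bound $N$ below by each of the two terms of $\mathcal N$.

### 6.1 The term $L^2/(\beta^4J\tau\varepsilon^2)$

We first bound the Fisher information $\mathcal F$ for the phase of one coefficient $\theta_k$. Put $Y_s=\chi_s(k)X_s$. Differentiating in that phase gives $\partial X_s=-i\,\overline{\chi_s(k)}\,L^{-1}\sum_{s'}Y_{s'}$. Hence
$$\partial p_\theta=\frac{2b}{L^2}\sum_{s<s'}\big(q(u_s)-q(u_{s'})\big)\operatorname{Im}(\bar Y_sY_{s'}).$$
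Under pure noise, the phases of the $Y_s$ are independent and uniform given their moduli. The summands are thus conditionally orthogonal, and
$$\mathcal F=\mathbb E_0\frac{(\partial p_\theta)^2}{p_\theta}\le\frac{b^2}{L(1+\beta)}\,\mathbb E_0\frac{(e^{bu_0}-e^{bu_1})^2u_0u_1}{\sum_se^{bu_s}}\le\frac{2b^2}{L(1+\beta)}\,\mathbb E_0\frac{(e^{bu_0}-1)^2u_0}{\max(L,e^{bu_0})}.$$
The last step uses $(e^{bu_0}-e^{bu_1})^2\le(e^{bu_0}-1)^2+(e^{bu_1}-1)^2$.

Substitute $u_0=(1+\beta)t$ and use $e^{\beta t}-1\le e^{\beta t}\min(1,\beta t)$. This gives
$$\mathcal F\le\frac{2\beta^2}{L^2}\int_0^\infty t\min(1,\beta t)^2\min(L,e^{\beta t})\,e^{-t}dt\le\frac{C\beta^4J\tau}{L^2}=:\mathcal F_*.$$
For $\beta\le1/2$ the integral is at most $C\beta^2$, and $J\tau\ge c$. For $\beta\ge1/2$ it is at most $J_1+(T+1)L^{1-1/\beta}$, and (4) and (5) apply.

Let $h=\lfloor L/2\rfloor$ and $\delta=25\varepsilon\le1/4$. For $\omega\in\{0,1\}^h$, let $x_\omega$ have entries $e^{i\delta\omega_k}$ in its first $h$ coordinates and $1$ elsewhere. Put $\psi=x_\omega\bar x_{\omega'}$. Since $\|\psi-1\|_\infty\le\delta$, the best shift between these two signals is $0$. Since $\psi=1$ on at least half of the coordinates,
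$$d(x_\omega,x_{\omega'})^2\ge\tfrac12\operatorname{av}_{k,l}|\psi_k-\psi_l|^2\ge\frac{\delta^2}{4L}\operatorname{Ham}(\omega,\omega'),$$
where $\operatorname{Ham}$ is the Hamming distance.

Round the estimator to the nearest $x_\omega$. On success, its Hamming error is at most $16L\varepsilon^2/\delta^2\le h/10$. So its expected Hamming error is at most $h/5$.

Assouad's lemma [13, Theorem 2.12] says that the worst-case expected Hamming error is at least $\frac h2(1-\mathrm{TV})$. Here $\mathrm{TV}$ is the largest total variation distance between the $N$-sample laws at neighbouring $\omega$. Thus $\mathrm{TV}\ge3/5$.

On the other hand, neighbouring densities satisfy $\mathbb E_0(\sqrt p-\sqrt{p'})^2\le\delta^2\mathcal F_*/4$, so $\mathrm{TV}^2\le N\delta^2\mathcal F_*/4$. Therefore
$$N\ge\frac{cL^2}{\beta^4J\tau\varepsilon^2}. \tag{14}$$

### 6.2 The term $L^2\log(2+\tau)/(\beta^4J)$

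For bounded $\tau$ this follows from (14). So assume that $\tau$ is large; in particular $\beta\ge1/2$ and $L\ge4$. Suppose, for a contradiction, that
$$NJ/L\le c_0L\log\tau$$
for a small constant $c_0$. We use a conditional second moment argument, as in work on all-or-nothing phenomena [14].

**The prior.** Let $\pi$ give the coefficients $\theta_k$ independent uniform phases. Then
$$\pi^{\otimes2}\big(d(\theta,\theta')\le r\big)\le(512r)^{L/4}. \tag{15}$$
To see this, assume $r\le1/2$. If $d(\theta,\theta')\le r$, then for some $s$, at least half of the independent uniform phases $\theta'_k/\theta^s_k$ lie within $4r$ of one another. A union bound gives probability at most $L\,2^L(2r)^{L/2-1}$, which implies (15).

**Truncation.** For $M\ge1$ put
$$q_M(u)=\frac{\min(e^{bu},ML)}{1+\beta},\qquad p_{\theta,M}=\frac1L\sum_sq_M(u_s).$$
Then $0\le\log(p_\theta/p_{\theta,M})\le\sum_s(bu_s-\log(ML))_+$. Under $\theta$, given the shift, one of the $bu_s$ is exponential with mean $\beta$ and the others are exponential with mean $b$. By (5),
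$$\mathbb E_\theta\log\frac{p_\theta}{p_{\theta,M}}\le2\beta(ML)^{-1/\beta}\le CM^{-1/B}\frac JL. \tag{16}$$

**Overlaps.** We claim that if $\max_s|\langle\theta',\theta^s\rangle|\le\rho$, where $\rho=1-\delta\in[\frac12,1]$, then
$$\mathbb E_0\,p_{\theta,M}\,p_{\theta',M}\le1+\frac{CM^2J}{L(1+\delta\tau)}. \tag{17}$$

Let $\Phi(z)$ be the covariance of $q_M(|X|^2)$ and $q_M(|X'|^2)$ for standard complex Gaussians with $|\mathbb EX\bar X'|^2=z$. Expanding in the products $:\!X^j\bar X^j\!:$ shows that $\Phi$ is a power series with nonnegative coefficients and $\Phi(0)=0$. The numbers $z_s=|\langle\theta',\theta^s\rangle|^2$ sum to $1$, and $q_M\le Mq_1$. By hypercontractivity,
$$\mathbb E_0\,p_{\theta,M}\,p_{\theta',M}-1\le\frac1L\sum_s\Phi(z_s)\le\frac{\Phi(\rho^2)}{L\rho^2}\le\frac{4M^2}L\|q_1(|X|^2)\|_{L^{1+\rho}}^2 .$$

Put $H(t)=\min(e^{\beta t},L)$. The squared norm on the right is at most $\big(\int_0^\infty H^{1+\rho}e^{-(1+\beta)t}dt\big)^{2/(1+\rho)}$. Write the integrand as
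$$\big(H^2e^{-(1+\beta)t-\beta\delta t/(1+\rho)}\big)^{(1+\rho)/2}\,(e^{-t})^{\delta/2}.$$
Hölder's inequality and $\beta/(1+\rho)\ge1/4$ bound the squared norm by
$$\int_0^Te^{(\beta-1)t}e^{-\delta t/4}dt+L^{1-1/\beta}e^{-\delta T/4}.$$

The second term is at most $CJ/(1+\delta\tau)$ by (5). The first is at most $J$, and also at most $CJ/(\delta\tau)$. For $\beta\ge1$, the latter is Chebyshev's inequality for oppositely monotone functions. For $\beta<1$, the integral is at most $4/\delta$, and $J\ge\tau/e$. This proves (17).

**Conclusion.** Take $M=(\log\tau)^B$. By (16) and Markov's inequality, there is a constant $C$ such that the event
$$\mathcal G_\theta=\Big\{\prod_i\frac{p_\theta(y_i)}{p_{\theta,1}(y_i)}\le\tau^{Cc_0L},\quad\prod_i\frac{p_\theta(y_i)}{p_{\theta,M}(y_i)}\le e^{Cc_0L}\Big\}$$
has probability at least $0.9$ under $\theta$. Put $\mathcal L_\theta=1_{\mathcal G_\theta}\prod_ip_\theta(y_i)$. For small $c_0$ we have two bounds.

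* For all $\theta,\theta'$, use truncation level $1$ and $\delta=0$ in (17). This gives
$$\mathbb E_0\mathcal L_\theta\mathcal L_{\theta'}\le\tau^{Cc_0L}\le\tau^{L/32}.$$
* If $d(\theta,\theta')\ge\tau^{-1/4}$, use level $M$ and $\delta=\frac12\tau^{-1/2}$. This gives
$$\mathbb E_0\mathcal L_\theta\mathcal L_{\theta'}\le\exp\big(Cc_0L(1+M^2\tau^{-1/2}\log\tau)\big)\le e^L.$$

With $\theta\sim\pi$, the probability that the estimator succeeds and $\mathcal G_\theta$ holds is at least $0.8$. Two signals within $\varepsilon$ of $\hat\theta$ are within $2\varepsilon$ of each other. By Cauchy–Schwarz and (15),
$$\begin{aligned}0.64&\le\Big(\mathbb E_0\int1\{d(\hat\theta,\theta)\le\varepsilon\}\,\mathcal L_\theta\,d\pi\Big)^2\le\iint_{d(\theta,\theta')\le2\varepsilon}\mathbb E_0\mathcal L_\theta\mathcal L_{\theta'}\,d\pi\,d\pi\\&\le e^L(1024\,\varepsilon)^{L/4}+\tau^{L/32}\big(512\,\tau^{-1/4}\big)^{L/4}.\end{aligned}$$
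The right side is below $0.1$ when $\varepsilon_0$ is a small absolute constant and $\tau$ is large. This is a contradiction, so $N\ge c_0L^2\log\tau/J$.

Since $\beta\asymp1$ here, this bound and (14) give $N^*(\varepsilon)\ge c\,\mathcal N$. Theorem 1 is proved. ∎
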